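\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Failure of concentration in arbitrary normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional normed space, and let $\mu$ be the uniform probability on its unit ball, or any log-concave probability under which the norm has mean at most one. We prove that every $1$-Lipschitz function on $V$ is within $\eps$ in $L_2(\mu)$ of a Lipschitz function of $p$ linear functionals of norm at most one, where $p$ depends on $\eps$ alone.

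Thus concentration of measure can fail on a convex body only through marginals of bounded dimension. For the $\ell_\infty$-ball this is a theorem of Austin. If the functionals may be chosen adaptively then $\exp(\mathrm{poly}(1/\eps))$ of them suffice, which is best possible up to the degree of the polynomial. We also obtain a version of Friedgut's junta theorem for an arbitrary norm.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure on a finite-dimensional real vector space is \textbf{log-concave} if it has a log-concave density on some affine subspace. By a \textbf{normed probability space} we mean a triple $(V,\|\cdot\|,\mu)$, where $(V,\|\cdot\|)$ is a finite-dimensional normed space and $\mu$ is a log-concave probability on $V$ such that
\[\int\|x\|\,\mu(\d x)\leq 1.\]
The main example is the uniform measure on the unit ball. We write $\|\cdot\|_\ast$ for the dual norm. The letters $C$ and $c$ denote positive absolute constants, whose values may change from line to line.

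A sequence of such spaces exhibits \textbf{concentration of measure} if the largest variance of a $1$-Lipschitz function tends to zero. Gromov and Milman~\cite{GM87} proved that this happens for unit balls of growing dimension with a fixed modulus of uniform convexity. It does not happen for cubes, because of the coordinate functionals. The conjecture of Kannan, Lov\'asz and Simonovits~\cite{KLS95}, which has recently been proved~\cite{BKL26,BK26}, implies that in general
\[\sup_{\mathrm{Lip}(f)\leq 1}\Var_\mu f\leq C\sup_{\|\ell\|_\ast\leq 1}\Var_\mu\ell.\]
This decides \emph{whether} concentration fails. When it does fail, the inequality says nothing about the functions responsible, and these may be very far from linear.

Austin~\cite{Aus16} described those functions for the cube. He showed that a $1$-Lipschitz function on the $\ell_\infty$-ball is close in measure to a junta, meaning a function of boundedly many coordinates. He also asked which non-product measures behave similarly. Our main result is that the phenomenon needs neither a product measure nor a product metric. It holds for every norm and every log-concave measure, with linear functionals in the role of coordinates.

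\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is an integer $p\leq\exp\exp((C/\eps)^C)$ such that the following holds. Let $(V,\|\cdot\|,\mu)$ be a normed probability space and let $f:V\to\bbR$ be $1$-Lipschitz. Then there are linear functionals $\ell_1,\ldots,\ell_p$ of norm at most $1$, and a $p$-Lipschitz function $g:\ell_\infty^p\to\bbR$, such that
\[\|f-g(\ell_1,\ldots,\ell_p)\|_{L_2(\mu)}<\eps.\]
\end{thm}

Some convexity assumption on $\mu$ is needed. On the vertices $\{0,1\}^N$ of the cube every $[0,1]$-valued function is $1$-Lipschitz, and a counting argument shows that most Boolean functions admit no such approximation.

To recover Austin's theorem, let $\mu$ be uniform on $[0,1]^N\subset\ell_\infty^N$. Each $\ell_i$ has at most $1/\eta$ coefficients of modulus at least $\eta$. Replacing the other coordinates by their means changes $\ell_i$ by at most $\sqrt\eta$ in $L_2(\mu)$. So $f$ is within $\eps+p\sqrt{p\eta}$ of a function of $p/\eta$ coordinates.

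The bound improves if one may choose each functional after seeing the values of the earlier ones. A \textbf{half-space tree} is a finite rooted binary tree whose internal vertices are labelled by affine half-spaces of $V$. A point of $V$ travels from the root to a leaf, turning according to whether it lies in each half-space that it meets. The leaves partition $V$ into convex \textbf{cells}.

\begin{thm}\label{thm:tree}
In the setting of Theorem~\ref{thm:main}, there is a half-space tree of depth at most $\exp((C/\eps)^C)$ such that $f$ is within $\eps$ in $L_2(\mu)$ of a function that is constant on each cell.
\end{thm}

We show in Section~\ref{sec:ques} that $\exp(c/\eps)$ functionals may be needed in both theorems. So Theorem~\ref{thm:tree} is sharp up to the power of $\eps$. We do not know whether the second exponential in Theorem~\ref{thm:main} is necessary.

It is enough to control the gradient on average. On the cube, the integral in the next theorem is the continuous analog of total influence, so the result is a form of Friedgut's theorem~\cite{Fri98} for an arbitrary norm.

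\begin{thm}\label{thm:sob}
For every $\eps>0$ there is an integer $p$ such that the following holds. Let $(V,\|\cdot\|,\mu)$ be a normed probability space with $\mu$ supported in the unit ball, and let $f\in\mathcal{C}^1(V)$ satisfy $\int\|\d f\|_\ast\,\d\mu\leq 1$. Then there are $\ell_1,\ldots,\ell_p$ and $g$ as in Theorem~\ref{thm:main} such that $\|f-g(\ell_1,\ldots,\ell_p)\|_{L_1(\mu)}<\eps$.
\end{thm}

For the cube this is~\cite[Theorem 2.1]{Aus16} without its additional bound on the variance of $f$. Austin asks at the end of his Section 2 whether that bound can be dropped, so the answer is yes.

The junta theorems closest to these results are those of Austin and Friedgut, which descend from the work of Kahn, Kalai and Linial~\cite{KKL88}, and their extensions to grids, product graphs and products of log-concave measures in~\cite{BEFKS,Bou17}. All of these have a preferred system of coordinates, and they rest on applying hypercontractivity to one partial derivative at a time. For general norms, the closest results that we know are due to De, Nadimpalli, O'Donnell and Servedio~\cite{DNOS26} and Nadimpalli~\cite{Nad26}. They approximate a norm of a \emph{Gaussian} vector by a maximum of boundedly many affine functions. Their approximant has a more special form than ours, and the bound in~\cite{Nad26} is a single exponential, but both the Gaussian measure and the convexity of the function are essential to their arguments.

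In our setting there are no coordinates, and the Euclidean heat flow need not be hypercontractive with a dimension-free constant. The proof below uses no semigroup. Its one deep input is the Kannan--Lov\'asz--Simonovits inequality, which at present is available in the preprints cited above.

Theorem~\ref{thm:main} has the following isoperimetric form: two sets that are far apart can almost be separated in a marginal of bounded dimension.

\begin{cor*}
For all $\delta,\eps\in(0,1)$ there is a $p$ such that the following holds. If $A$ and $B$ are nonempty Borel sets at distance at least $\delta$ in a normed probability space, then there are a linear contraction $\pi:V\to\ell_\infty^p$ and sets $A',B'\subseteq\ell_\infty^p$ at distance at least $\delta/3p$ such that $\mu(A\setminus\pi^{-1}A')<\eps$ and $\mu(B\setminus\pi^{-1}B')<\eps$.
\end{cor*}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\min\{\delta,\dist(\cdot,A)\}$ with accuracy $\delta\sqrt\eps/3$. Take $\pi=(\ell_1,\ldots,\ell_p)$, $A'=\{g\leq\delta/3\}$ and $B'=\{g\geq2\delta/3\}$, and use Chebyshev's Inequality.
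\end{proof}

\section{Proof of compactness for gradients}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean structure of $\bbR^n$. In this section and the next, balls and $\dist$ refer to $|\cdot|$ unless stated otherwise. A probability is \textbf{isotropic} if its mean is $0$ and its covariance is the identity. We use four known facts about a log-concave probability $\nu$ with a density on $\bbR^n$.

\begin{itemize}
\item[(A)] (The Kannan--Lov\'asz--Simonovits inequality.) There is an absolute constant $C_0$ such that, if $\nu$ has covariance $A$, then every locally Lipschitz $h\in L_2(\nu)$ satisfies
\[\Var_\nu h\leq C_0\int\ip{A\nabla h}{\nabla h}\,\d\nu.\]
This is the affinely invariant form of~\cite[Theorem 1.1]{BKL26}, whose proof builds on work of Song and Zhang. Another proof is in~\cite{BK26}.

\item[(B)] (Borell~\cite{Bor74}.) For nonempty compact sets $B,B'$ and $\delta\in(0,1)$,
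\[\nu((1-\delta)B+\delta B')\geq\nu(B)^{1-\delta}\nu(B')^\delta.\]
Any norm satisfies $(\int\|x\|^4\,\d\nu)^{1/4}\leq C\int\|x\|\,\d\nu$. Log-concavity is preserved by linear maps and by conditioning on convex sets.

\item[(C)] (See~\cite[Section 5]{LV07}.) If $n=1$ and $\nu$ is isotropic, then its density is at most $1$, and each of the half-lines ending at $0$ has measure at least $1/\rme>1/3$. The density bound implies that $\int|x|\,\d\nu\geq1/4$.

\item[(D)] If $\nu$ is isotropic, $\nu'\leq\rme^a\nu$ is another probability with $a\geq1$, and $h$ is $1$-Lipschitz for $|\cdot|$, then
\[\Big\|h-\int h\,\d\nu\Big\|_{L_2(\nu')}\leq Ca.\]
Indeed, (A) implies $\nu\{|h-\int h\,\d\nu|>t\}\leq C\rme^{-ct}$ by~\cite{GM83}, so the same event has $\nu'$-measure at most $\min\{1,C\rme^{a-ct}\}$.
\end{itemize}

Say that $(\bbR^n,\|\cdot\|,\mu)$ is \textbf{standard} if $\mu$ is isotropic and log-concave, and its support $\Omega$ has diameter at most $1$ for $\|\cdot\|$. We fix a standard space for the rest of this section. The set $\Omega$ is compact and convex and contains $0$, so $\|x\|\leq1$ on $\Omega$. Let
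\[T:=\{\theta\in\bbR^n\,|\ \|\theta\|_\ast\leq1\}.\]
A $\mathcal{C}^1$ function is $1$-Lipschitz for $\|\cdot\|$ exactly when its gradient takes values in $T$. Since $|\theta|^2=\int\ip{\theta}{x}^2\,\d\mu\leq\|\theta\|_\ast^2$, the set $T$ lies in the Euclidean unit ball.

The main step in the paper is to show that, after a slight smoothing, the gradient of a Lipschitz function has a tight distribution for the Euclidean metric.

\begin{thm}\label{thm:compact}
Let $f\in\mathcal{C}^1(\bbR^n)$ have gradient in $T$, and let $\sigma\in(0,1]$. There is $F\in\mathcal{C}^1(\bbR^n)$ with gradient in $T$ such that $|F-f|\leq\sigma$ and the following holds. For every $t\in(0,1]$ there is a set $S\subseteq T$ with
\[|S|\leq\exp\big((C/\sigma t)^C\big)\quad\text{and}\quad\int\dist(\nabla F,S)^2\,\d\mu\leq t^2.\]
\end{thm}

The set $T$ itself need not have a small net: for the cube it is a multiple of the $\ell_1$-ball. The proof plays two effects against each other.
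\begin{itemize}
\item A small displacement of the points of $T$ makes every small piece of $T$ totally bounded, with dimension-free bounds. For the $\ell_1$-ball one could do this by deleting the small coordinates.
\item By (B), small subsets of $\Omega$ grow quickly when enlarged in the norm $\|\cdot\|$. So if $\nabla F$ is covered by very many balls, then the enlargements of their preimages overlap heavily. The first effect allows this only if most of the balls are redundant.
\end{itemize}
To connect the two we need $\nabla F$ to be continuous from $\|\cdot\|$ to $|\cdot|$. Gaussian smoothing may move points too far in $\|\cdot\|$, so we build the noise out of $\mu$.

\begin{lem}\label{lem:smooth}
Given $f$ and $\sigma$ as above, there is $F\in\mathcal{C}^1(\bbR^n)$ with gradient in $T$ such that $|F-f|\leq\sigma$ and
\[|\nabla F(x)-\nabla F(x')|\leq C\big(\|x-x'\|/\sigma\big)^{1/4}\quad\forall x,x'.\]
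\end{lem}

\begin{proof}
Let $Y_{j,i}$, for $j\geq1$ and $1\leq i\leq2^j$, be independent with law $\mu$. Put
\[Z:=\sum_{j\geq1}4^{-j}\sum_{i\leq2^j}Y_{j,i}\quad\text{and}\quad F(x):=\bbE f(x+\sigma Z).\]
Then $\|Z\|\leq1$, so $|F-f|\leq\sigma$, and $\nabla F(x)=\bbE\nabla f(x+\sigma Z)\in T$.

Fix a Euclidean unit vector $b$. By (A), every $h\in\mathcal{C}^1(\bbR^n)$ satisfies $|\int\ip{b}{y}h(y)\,\d\mu|\leq\sqrt{C_0}\|\nabla h\|_{L_2(\mu)}$. The Riesz Representation Theorem therefore gives a vector field $w$ with $\int|w|^2\,\d\mu\leq C_0$ and
\[\int\ip{b}{y}h(y)\,\mu(\d y)=\int\ip{w}{\nabla h}\,\d\mu\quad\forall h\in\mathcal{C}^1(\bbR^n).\]
(This is the construction of Stein kernels in~\cite{CFP19}.) Taking $h$ linear shows that $\int w\,\d\mu=b$.

Fix $j$, and let $m=2^j$. Apply this identity in the variable $Y_{j,i}$ with the others held fixed, and then average over $i$. If $\bar Y$ and $\bar w$ denote the averages of $Y_{j,i}$ and $w(Y_{j,i})$ over $i\leq m$, the result is
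\[\frac{m^2}{\sigma}\,\bbE\big[\ip{b}{\bar Y}f(x+\sigma Z)\big]=\bbE\ip{\bar w}{\nabla f(x+\sigma Z)}.\]
The right side is within $\sqrt{C_0/m}$ of $\ip{b}{\nabla F(x)}$, since $|\nabla f|\leq1$ and $\bbE|\bar w-b|^2\leq C_0/m$. The left side is $(m^{3/2}/\sigma)$-Lipschitz for $\|\cdot\|$, since $\bbE\ip{b}{\bar Y}^2=1/m$. As $b$ was arbitrary, writing $a:=\|x-x'\|/\sigma$ we obtain
\[|\nabla F(x)-\nabla F(x')|\leq2\sqrt{C_0/m}+m^{3/2}a.\]
If $0<a\leq1/4$, let $m$ be the largest power of two not exceeding $a^{-1/2}$. If $a>1/4$ the claim follows from $|\nabla F|\leq1$.
\end{proof}

For $\lambda\geq1$ define the convex function
\[\Phi(z):=\frac1\lambda\log\int\rme^{\lambda\ip{z}{x}}\,\mu(\d x).\]
It satisfies $0\leq\Phi\leq1$ on $T$. The next lemma says that $\Phi$ grows linearly under any perturbation that is spread over many directions.

\begin{lem}\label{lem:gain}
Let $\pi$ be a finitely supported probability on $T$ with mean $z$ and covariance at most $\lambda^{-4}I$. Then
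\[\int\Phi\,\d\pi-\Phi(z)\geq\frac18\int|z'-z|\,\pi(\d z')-\frac C\lambda.\]
\end{lem}

\begin{proof}
Let $\nu$ be the probability with density proportional to $\rme^{\lambda\ip{z}{x}}$ with respect to $\mu$, so that $\nu\leq\rme^\lambda\mu$. Let $X$ have law $\nu$ and mean $b$. By (D), $|b|\leq C\lambda$.

For $h\in\bbR^n$, put $W:=\ip{h}{X-b}$ and $q:=1+\frac12(\sgn W-\bbE\sgn W)$. Then $0\leq q\leq2$, $\bbE q=1$ and $\bbE qW=\frac12\bbE|W|$. Jensen's Inequality gives
\[\bbE\rme^{\lambda W}\geq\tfrac12\bbE q\rme^{\lambda W}\geq\tfrac12\rme^{\lambda\bbE|W|/2},\]
and therefore
\[\Phi(z+h)-\Phi(z)=\ip{h}{b}+\frac1\lambda\log\bbE\rme^{\lambda W}\geq\ip{h}{b}+\frac12\bbE|\ip{h}{X-b}|-\frac1\lambda.\]
Take $h=z'-z$ and integrate against $\pi$. The linear term vanishes, leaving
\[\int\Phi\,\d\pi-\Phi(z)\geq\frac12\bbE H(X-b)-\frac1\lambda,\quad\text{where }H(x):=\int|\ip{z'-z}{x}|\,\pi(\d z').\]
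The seminorm $H$ is $\lambda^{-2}$-Lipschitz for $|\cdot|$, by the bound on the covariance. So (D) and then (C) give
\[\bbE H(X-b)\geq\int H\,\d\mu-\frac C\lambda\geq\frac14\int|z'-z|\,\pi(\d z')-\frac C\lambda.\qedhere\]
\end{proof}

The displacement promised above is the proximal map of $\Phi$.

\begin{prop}[Local compactness]\label{prop:local}
For all $s,\rho\in(0,1]$ there is a continuous map $\Pi:T\to T$ such that $|\Pi(\theta)-\theta|\leq\sqrt{2s}$ for all $\theta$, and such that for every $\theta_0\in T$ the set
\[\{\Pi(\theta)\,|\ \theta\in T,\ |\theta-\theta_0|\leq s/16\}\]
can be covered by $\exp(C\rho^{-4})$ balls of radius $\rho$.
\end{prop}

\begin{proof}
Let $\lambda:=C_1/\rho$ for a large absolute constant $C_1$. Let $\Pi(\theta)$ be the unique minimizer of
\[z\mapsto\tfrac12|z-\theta|^2+s\Phi(z)\]
over $T$. It depends continuously on $\theta$. Comparing with $z=\theta$ gives $|\Pi(\theta)-\theta|^2\leq2s$.

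Suppose that $|\theta_i-\theta_0|\leq s/16$ for $i=1,\ldots,N$, and that the points $z_i:=\Pi(\theta_i)$ are at mutual distances at least $\rho$. It suffices to derive a contradiction from $N\geq2\exp(2\lambda^4)$.

Let $\xi\in\bbR^n$ maximize
\[\log\sum_i\rme^{\ip{\xi}{z_i}}-\frac{|\xi|^2}{2\lambda^4},\]
and let $\pi$ be the probability giving $z_i$ a mass $\pi_i$ proportional to $\rme^{\ip{\xi}{z_i}}$. The first-order condition at the maximum says that the mean of $\pi$ is $z=\xi/\lambda^4$. The second-order condition says that its covariance is at most $\lambda^{-4}I$. In particular $|\xi|\leq\lambda^4$, so $\pi_i\leq\exp(2\lambda^4)/N\leq1/2$ for all $i$. Hence
\[\Delta:=\sum_i\pi_i|z_i-z|\geq\frac12\sum_{i,j}\pi_i\pi_j|z_i-z_j|\geq\frac\rho4.\]

Since $z\in T$, the minimality of $z_i$ gives
\[s(\Phi(z_i)-\Phi(z))\leq\tfrac12|z-\theta_i|^2-\tfrac12|z_i-\theta_i|^2\leq\ip{\theta_i-z}{z_i-z}.\]
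Average this with the weights $\pi_i$. Because $\sum_i\pi_i(z_i-z)=0$, we may replace $\theta_i-z$ by $\theta_i-\theta_0$ in that average, so the right side becomes at most $s\Delta/16$. By Lemma~\ref{lem:gain} the left side becomes at least $s(\Delta/8-C/\lambda)$. Thus $\Delta\leq16C/\lambda$, which contradicts $\Delta\geq\rho/4$ if $C_1$ is large.
\end{proof}

Exponential tilts are a standard tool in convex geometry since~\cite{Kla06}. Paying a bounded amount of entropy for a small covariance, as we did in choosing $\pi$, is a familiar device in mean-field approximation: compare~\cite{Eld20}. Lemma~\ref{lem:gain} is also a finitary relative of the asymptotic $\ell_1$-behaviour of the duals of subspaces of $c_0$~\cite{GKL00}.

We turn to the second effect. Say that a Borel map $v:\Omega\to\bbR^n$ is \textbf{$(R,r)$-covered} if there is a nonempty set $S\subset\bbR^n$ with $|S|\leq\rme^R$ and $\mu\{\dist(v,S)>r\}\leq r$.

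\begin{lem}\label{lem:thin}
Let $\delta,\rho\in(0,1)$. Suppose that for every $y\in\Omega$ the image under $v$ of $\{x\in\Omega\,|\ \|x-y\|\leq\delta\}$ can be covered by $N$ balls of radius $\rho$. If $v$ is $(R,r)$-covered and $\rme^{\delta R/16}\geq\max\{N,3\}$, then $v$ is
\[\big((1-\delta/16)R,\ r+2\rho+2\rme^{-\delta R/8}\big)\text{-covered}.\]
\end{lem}

\begin{proof}
Let $M:=\rme^R$, let $S$ be as in the definition, and let $U:=\{\dist(v,S)\leq r\}$. Let $U_0$ consist of those $x\in U$ for which at most $M^{\delta/4}$ points of $S$ lie within $r+2\rho$ of $v(x)$. Partition $U_0$ into Borel sets $A_z$, $z\in S$, with $|v-z|\leq r$ on $A_z$. We claim that
\begin{equation}\label{eq:overlap}
\sum_{z\in S}\mu(A_z)^{1-\delta}\leq NM^{\delta/4}.
\end{equation}

Choose compact sets $B_z\subseteq A_z$, and let $B_z^+:=(1-\delta)B_z+\delta\Omega\subseteq\Omega$. Fix $y\in\Omega$. For each $z$ with $y\in B_z^+$ there is $x_z\in B_z$ with $\|x_z-y\|\leq\delta$. The points $v(x_z)$ lie in $N$ balls of radius $\rho$. If $v(x_z)$ and $v(x_{z'})$ lie in the same ball, then $|v(x_z)-z'|\leq r+2\rho$. Since $x_z\in U_0$, each ball therefore accounts for at most $M^{\delta/4}$ indices. So $y$ lies in at most $NM^{\delta/4}$ of the sets $B_z^+$. Integrating over $y$ and using (B),
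\[\sum_z\mu(B_z)^{1-\delta}\leq\sum_z\mu(B_z^+)\leq NM^{\delta/4}.\]
This implies~(\ref{eq:overlap}) by inner regularity.

Let $S_1$ be the set of $z$ with $\mu(A_z)>M^{-1/2}$, so $|S_1|\leq M^{1/2}$. By~(\ref{eq:overlap}), the remaining sets $A_z$ have total measure at most $M^{-\delta/2}NM^{\delta/4}\leq M^{-\delta/8}$.

Next let $S_2$ consist of $\lceil M^{1-\delta/8}\rceil$ independent uniform samples from $S$. For each $x\in U\setminus U_0$, the probability that $\dist(v(x),S_2)>r+2\rho$ is at most $\exp(-M^{\delta/8})\leq M^{-\delta/8}$. So for some choice of $S_2$ such points $x$ have total measure at most $M^{-\delta/8}$.

The set $S_1\cup S_2$ has size at most $3M^{1-\delta/8}\leq M^{1-\delta/16}$, and $v$ lies within $r+2\rho$ of it outside a set of measure $r+2M^{-\delta/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Take $F$ from Lemma~\ref{lem:smooth}, and let $u$ be the restriction of $\nabla F$ to $\Omega$. Then $|u(x)-u(x')|\leq L\|x-x'\|^{1/4}$ with $L=C\sigma^{-1/4}\geq1$. For $t\in(0,1]$ put
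\[\delta:=\Big(\frac{t^2}{16L}\Big)^4,\quad\rho:=\delta t,\quad R(t):=C_2\delta^{-1}\rho^{-4}=C_2(16L)^{20}t^{-44},\]
where $C_2$ is a large absolute constant. We first show that
\begin{equation}\label{eq:step}
u\text{ is }(R(t/2),r)\text{-covered}\quad\Longrightarrow\quad u\text{ is }(R(t),r+Ct)\text{-covered}.
\end{equation}

Take $\Pi$ from Proposition~\ref{prop:local} with $s=t^2$ and this $\rho$, and let $v:=\Pi\circ u$. Then $|v-u|\leq2t$, so $v$ is $(R(t/2),r+2t)$-covered. If $\|x-y\|\leq\delta$ then $|u(x)-u(y)|\leq s/16$. Hence $v$ satisfies the first hypothesis of Lemma~\ref{lem:thin} with $N\leq\exp(C\rho^{-4})$. If $C_2$ is large, then every $R\geq R(t)$ satisfies
\[\rme^{\delta R/16}\geq\max\{N,3\}\quad\text{and}\quad2\rme^{-\delta R/8}\leq\rho.\]
So as long as $R\geq R(t)$, that lemma multiplies $R$ by $1-\delta/16$ at the cost of adding $3\rho$ to $r$. Since $R(t/2)=2^{44}R(t)$, at most $C/\delta$ applications bring $R$ below $R(t)$, at a total cost of $C\rho/\delta=Ct$. Passing back from $v$ to $u$ proves~(\ref{eq:step}).

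The Euclidean unit ball is covered by $(3/r)^n$ balls of radius $r$ for $r\leq 1$. So $u$ is $(R(2^{-j}t),2^{-j}t)$-covered for all sufficiently large $j$. Applying~(\ref{eq:step}) at the scales $2^{-j+1}t,\ldots,t/2,t$ and summing the costs, we find that $u$ is $(R(t),Ct)$-covered, with no dependence on $n$.

Replace each point of the resulting set $S$ by its nearest point in the convex set $T$. This does not increase $\dist(u,S)$, and it makes that distance at most $2$ everywhere. Hence $\int\dist(u,S)^2\,\d\mu\leq Ct$. Replacing $t$ by $ct^2$ completes the proof.
\end{proof}

\section{Proof of the main theorems}

Theorem~\ref{thm:compact} places $\nabla F$ near a subspace of bounded dimension. It is natural to condition on the projection to that subspace and apply (A) on the fibres, as in the method of active subspaces~\cite{Con15}. This is not enough, because conditioning can greatly increase the variance in other directions: see~\cite{TWW19} for this difficulty. Instead we shall cut the space adaptively, dealing with each direction of large variance as it appears.

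The next lemma shows that this process ends quickly. It may be viewed as a discrete counterpart of Eldan's stochastic localization~\cite{Eld13}. For $\kappa>0$ and a positive definite matrix $A$, put
\[\Psi(A):=(1+\kappa)\log\det\frac{I+\kappa A}{1+\kappa}-\kappa\log\det A.\]
This is the sum over the eigenvalues $a$ of $A$ of $\varphi(a):=(1+\kappa)\log\frac{1+\kappa a}{1+\kappa}-\kappa\log a$. Concavity of the logarithm gives $\varphi\geq0$, and clearly $\varphi(a)\leq\log a$ for $a\geq1$.

\begin{lem}\label{lem:cut}
There is an absolute constant $\kappa>0$ for which the following holds. Let $\nu$ be a log-concave probability with a density on a Euclidean space, and suppose that its covariance $A$ has largest eigenvalue $a\geq1/\kappa$, with unit eigenvector $e$. Cut along the hyperplane orthogonal to $e$ through the mean of $\nu$. Let $\alpha_\pm$ be the masses of the two sides, and $A_\pm$ the covariances of the conditional measures $\nu_\pm$. Then $\alpha_\pm\geq1/3$ and
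\[\alpha_+\Psi(A_+)+\alpha_-\Psi(A_-)\leq\Psi(A)-1/64.\]
\end{lem}

\begin{proof}
Assume that $\nu$ has mean $0$. The bound on $\alpha_\pm$ is in (C). Let $b_\pm$ be the mean of $\nu_\pm$ and let $\Gamma:=\sum_\pm\alpha_\pm b_\pm\otimes b_\pm$, so that $\sum_\pm\alpha_\pm A_\pm=A-\Gamma$. By (C),
\[\ip{\Gamma e}{e}\geq\Big(\sum_\pm\alpha_\pm|\ip{b_\pm}{e}|\Big)^2=\Big(\int|\ip{x}{e}|\,\d\nu\Big)^2\geq\frac a{16}.\]
Since $\log\det$ is concave, it lies below its tangent at $I+\kappa A$, and so
\begin{equation}\label{eq:first}
\begin{split}
\sum_\pm\alpha_\pm\log\det(I+\kappa A_\pm)-\log\det(I+\kappa A)&\leq-\kappa\tr\big((I+\kappa A)^{-1}\Gamma\big)\\
&\leq-\frac{\kappa a}{16(1+\kappa a)}\leq-\frac1{32}.
\end{split}
\end{equation}

We next show that, for some absolute constant $C_3$,
\begin{equation}\label{eq:second}
\sum_\pm\alpha_\pm\log\det A_\pm-\log\det A\geq-C_3.
\end{equation}
The left side is invariant under linear maps, and we shall use only that $\nu_\pm\leq3\nu$. So assume that $A=I$. Then $|b_\pm|^2\leq3$. By (C), the one-dimensional marginals of $\nu_\pm$ have densities at most $3$, so $A_\pm\geq cI$. If $B$ is symmetric with Hilbert--Schmidt norm $1$, then (A) gives $\Var_\nu\ip{Bx}{x}\leq4C_0$, and hence
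\[\Big|\int\ip{Bx}{x}\,\d\nu_\pm-\tr B\Big|\leq\sqrt{12C_0}.\]
It follows that $\|A_\pm-I\|_{\mathrm{HS}}\leq C$. Now $\log y\geq(y-1)-C(y-1)^2$ for all $y\geq c$, so
\[\sum_\pm\alpha_\pm\log\det A_\pm\geq-\tr\Gamma-C\geq-3-C.\]
This proves~(\ref{eq:second}). Combining it with~(\ref{eq:first}), the lemma holds with $\kappa=1/(64C_3)$.
\end{proof}

Fix this $\kappa$ from now on.

\begin{prop}[Bisection]\label{prop:bisect}
Let $\nu$ be a log-concave probability with a density on a Euclidean space and with covariance $A$, and let $D\geq1$ be an integer. There is a half-space tree of depth at most $D$ in which every cell has measure at least $3^{-D}$, and in which the cells where the conditional covariance is not at most $\kappa^{-1}I$ have total measure at most $64\Psi(A)/D$.
\end{prop}

\begin{proof}
Start from the trivial partition and perform $D$ rounds. In each round, use Lemma~\ref{lem:cut} to cut every cell whose conditional covariance is not at most $\kappa^{-1}I$. Suppose that cells of this kind have total measure $\beta$ at the end. Then cells of total measure at least $\beta$ were cut in every round, so each round reduced the average of $\Psi$ by at least $\beta/64$. Since $\Psi\geq0$, we have $D\beta/64\leq\Psi(A)$.
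\end{proof}

To obtain functionals of bounded norm we restate Theorem~\ref{thm:compact} in spectral terms.

\begin{lem}\label{lem:spec}
Let $F$ and $\sigma$ be as in Theorem~\ref{thm:compact}, and let $K(t):=\exp((C_4/\sigma t)^{C_4})$ for a sufficiently large absolute constant $C_4$. Let $E(t)$ be the span of the eigenvectors of $\int\nabla F\otimes\nabla F\,\d\mu$ with eigenvalue at least $1/K(t)$. Then for $t\in(0,1]$,
\[\dim E(t)\leq K(t)\quad\text{and}\quad\int\dist(\nabla F,E(t))^2\,\d\mu\leq t^2,\]
and $E(t)$ has an orthonormal basis of vectors with dual norm at most $\sqrt{K(t)}$.
\end{lem}

\begin{proof}
The eigenvalues $m_1\geq m_2\geq\cdots$ have sum at most $1$, which gives the bound on the dimension. Apply Theorem~\ref{thm:compact} with $t/2$, and let $k=|S|$. The span of $S$ has dimension at most $k$, so $\sum_{i>k}m_i\leq t^2/4$. The integral in the statement is the sum of the eigenvalues below $1/K(t)$. It is therefore at most $t^2/4+k/K(t)\leq t^2$.

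Finally, a unit eigenvector $e$ with eigenvalue $m>0$ equals $m^{-1}\int\ip{\nabla F}{e}\nabla F\,\d\mu$. Since $\nabla F\in T$, this gives $\|e\|_\ast\leq m^{-1}\int|\ip{\nabla F}{e}|\,\d\mu\leq m^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tree}]
\emph{Step 1: reduction to standard spaces.}\quad Assume that $f(0)=0$. Let $r:=C/\eps$, and let $\mu'$ be $\mu$ conditioned on $\{\|x\|\leq r\}$. If $|h|\leq r$ and $\|f-h\|_{L_2(\mu')}\leq\eps/2$, then (B) gives
\[\int(f-h)^2\,\d\mu\leq\frac{\eps^2}4+4\int_{\|x\|>r}\|x\|^2\,\d\mu\leq\frac{\eps^2}4+\frac4{r^2}\int\|x\|^4\,\d\mu<\eps^2,\]
provided the constant in $r$ is large. Any approximant under $\mu'$ may be truncated to $[-r,r]$, so it suffices to treat $\mu'$. Dividing both the norm and $f$ by $2r$ makes the diameter of the support at most $1$. It replaces $\eps$ by $c\eps^2$ and costs a factor $2r$ in the Lipschitz constant of $g$, which does not affect the form of the bounds.

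Now restrict to the affine hull of the support, move the mean to the origin, and choose coordinates in which the measure is isotropic. Functionals found there extend to $V$ by the Hahn--Banach Theorem. By mollifying, we may also assume that $f$ is $\mathcal{C}^1$. So it remains to prove both theorems for a $\mathcal{C}^1$ function on a standard space, and an error of $C\eps$ will suffice.

\emph{Step 2: the tree.}\quad Take $F$ from Theorem~\ref{thm:compact} with $\sigma=\eps$. In the notation of Lemma~\ref{lem:spec}, put
\[D:=\lceil K(\eps)/\eps^3\rceil,\quad E_1:=E(\eps),\quad E_2:=E(\eps/D).\]
Then $E_1\subseteq E_2$ and $D\leq\exp((C/\eps)^C)$. Let $P_1$ and $P_2$ be the orthogonal projections onto these spaces, and let
\[Q:=\eps^{-1}P_1+(P_2-P_1):\bbR^n\to E_2.\]
The covariance of $Q_\ast\mu$ is $\eps^{-2}$ on $E_1$ and $1$ on its orthogonal complement in $E_2$. Since $\varphi(1)=0$, its potential $\Psi$ is at most $2K(\eps)\log(1/\eps)$, however large $E_2$ may be.

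Apply Proposition~\ref{prop:bisect} to $Q_\ast\mu$ with depth $D$, and pull the tree back to $\bbR^n$. For a cell $W$, let $\mu_W$ be the conditional measure and $A_W$ its covariance. Call $W$ good if $Q_\ast\mu_W$ has covariance at most $\kappa^{-1}I$. The other cells have total measure at most $128\eps^2$.

Let $W$ be good and $\theta\in\bbR^n$. Since $\ip{P_2\theta}{x}=\ip{\eps P_1\theta+(P_2-P_1)\theta}{Qx}$, we have
\[\ip{A_WP_2\theta}{P_2\theta}\leq\kappa^{-1}\big(\eps^2|\theta|^2+\dist(\theta,E_1)^2\big).\]
Also $\mu_W\leq3^D\mu$, so (D) gives $A_W\leq CD^2I$. Applying this to $\theta-P_2\theta$, we obtain
\[\ip{A_W\theta}{\theta}\leq C\big(\eps^2|\theta|^2+\dist(\theta,E_1)^2+D^2\dist(\theta,E_2)^2\big).\]
Each $\mu_W$ is log-concave, so (A) and Lemma~\ref{lem:spec} now give
\[\sum_{W\text{ good}}\mu(W)\Var_{\mu_W}F\leq C\int\big(\eps^2+\dist(\nabla F,E_1)^2+D^2\dist(\nabla F,E_2)^2\big)\,\d\mu\leq C\eps^2.\]
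The set $F(\Omega)$ is an interval of length at most $1$, so the other cells contribute at most $128\eps^2$ to the same sum. Let $G$ be the function equal to $\int F\,\d\mu_W$ on each cell $W$. Then $\|f-G\|_{L_2(\mu)}\leq C\eps$, which proves Theorem~\ref{thm:tree}.

\emph{Step 3: the Lipschitz approximant.}\quad The tree involves at most $2^D$ hyperplanes, each with its normal in $E_2$. Let $\zeta:=2^{-D}\eps^2$, and let $\Omega'$ be the set of points of $\Omega$ at distance more than $\zeta$ from all of them. By (C), $\mu(\Omega\setminus\Omega')\leq2\eps^2$. Two points of $\Omega'$ in different cells are separated by one of the hyperplanes, so
\[|G(x)-G(x')|\leq|P_2(x-x')|/\zeta\quad\forall x,x'\in\Omega'.\]

Let $K':=K(\eps/D)$, let $(e_i)$ be the basis of $E_2$ from Lemma~\ref{lem:spec}, and let $\ell_i:=\ip{e_i}{\cdot}/\sqrt{K'}$. These are at most $K'$ functionals of norm at most $1$, and $|P_2y|\leq K'\max_i|\ell_i(y)|$. So on $\Omega'$ we may write $G=g((\ell_i)_i)$, where $g$ is $(K'/\zeta)$-Lipschitz for the $\ell_\infty$-norm. Extend $g$ to the whole space with the same Lipschitz constant and with values in the interval $F(\Omega)$. Then $\|f-g((\ell_i)_i)\|_{L_2(\mu)}\leq C\eps$. Adding zero functionals if necessary, we may take
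\[p=\lceil K'/\zeta\rceil\leq\exp\exp((C/\eps)^C).\qedhere\]
\end{proof}

\section{Functions of bounded total influence}

Theorem~\ref{thm:sob} follows from Theorem~\ref{thm:main} once we know that a function with integrable gradient is close to a Lipschitz function, with dimension-free bounds. For this we need one more known fact.

\begin{itemize}
\item[(E)] Let $\|\cdot\|$ be a Minkowski norm on $\bbR^n$, meaning that its square is smooth with positive definite Hessian away from $0$. Let $\mu$ be a compactly supported log-concave probability with a density, and let $\nu_0,\nu_1\leq\mu$ be measures of equal mass. Then they have a coupling $\gamma$ which minimizes $\int\|x-y\|^2\,\d\gamma$, and whose image under $(x,y)\mapsto(1-s)x+sy$ is at most $\mu$ for every $s\in[0,1]$.
\end{itemize}
Indeed, Lebesgue measure satisfies the curvature-dimension condition $CD(0,\infty)$ for such a norm. This is due to Cordero-Erausquin, Sturm and Villani: see the concluding chapter of~\cite{Vil09}, and~\cite{Oht09}. Geodesics are line segments, so the same condition holds for $\mu$ on its support. Then (E) is a case of Rajala's theorem on geodesics with bounded density~\cite[Theorem 1.3]{Raj12}.

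\begin{proof}[Proof of Theorem~\ref{thm:sob}]
It suffices to show that $f$ is within $\eps$ in $L_1(\mu)$ of an $L$-Lipschitz function, where $L$ depends only on $\eps$. We may assume that $\mu$ has a density, and that its support $\Omega$ has diameter at most $2$. At the cost of a factor of two in $f$, we may also assume that the norm is a Minkowski norm.

First we truncate $f$. Let $m(a):=\mu\{f\geq a\}$, and for $\delta\in(0,1)$ let $f^\delta(x)$ be the maximum of $f$ over $\{y\in\Omega\,|\ \|y-x\|\leq2\delta\}$. By (B), $\mu\{f^\delta\geq a\}\geq m(a)^{1-\delta}$. Hence
\[\int(f^\delta-f)\,\d\mu\geq\int_\bbR(m^{1-\delta}-m)\,\d a\geq\delta\int_\bbR m\log(1/m)\,\d a.\]
Dividing by $\delta$ and letting $\delta\to0$ gives $\int m\log(1/m)\,\d a\leq2$. Subtract a constant so that $f$ has median $0$. Then $m\leq1/2$ on $(0,\infty)$, so $\int_0^\infty m\leq3$ and $m(a)\leq3/a$. For $b>3$ it follows that
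\[\int(f-b)_+\,\d\mu=\int_b^\infty m(a)\,\d a\leq\frac2{\log(b/3)}.\]
The same holds for $-f$. So for some $b$ depending only on $\eps$, the truncation $f_b$ of $f$ to $[-b,b]$ is within $\eps/2$ of $f$ in $L_1(\mu)$.

By the Hahn--Banach Theorem and Kantorovich--Rubinstein duality, the distance in $L_1(\mu)$ from $f_b$ to the set of $L$-Lipschitz functions equals
\[\sup\Big\{\int\phi f_b\,\d\mu-L\,W_1(\phi_+\mu,\phi_-\mu)\ \Big|\ |\phi|\leq1,\ \int\phi\,\d\mu=0\Big\},\]
where $W_1$ is the transportation distance for $\|\cdot\|$. Fix such a $\phi$, let $w:=W_1(\phi_+\mu,\phi_-\mu)$, and take a coupling $\gamma$ of these two measures from (E). Its minimality and the diameter bound give $\int\|x-y\|^2\,\d\gamma\leq2w$. For $\eta>0$, splitting according to whether $\|x-y\|\leq\eta$ gives
\begin{align*}
\int\phi f_b\,\d\mu&=\int(f_b(x)-f_b(y))\,\d\gamma\\
&\leq\eta\int_0^1\!\!\int\|\d f((1-s)x+sy)\|_\ast\,\d\gamma\,\d s+2b\cdot\frac{2w}{\eta^2}\leq\eta+\frac{4b}{\eta^2}w.
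\end{align*}
So with $\eta=\eps/4$ and $L=4b/\eta^2$ the supremum is at most $\eps/4$, as required.
\end{proof}

\section{Some questions about the bounds}\label{sec:ques}

The following example limits any improvement of Theorems~\ref{thm:main} and~\ref{thm:tree}. It applies even if the exact value of each functional is revealed.

\begin{prop}\label{prop:lower}
For every sufficiently small $\eps$ there are a normed probability space and a $1$-Lipschitz function $f$ on it such that no function of $\exp(c/\eps)$ adaptively chosen linear functionals is within $\eps$ of $f$ in $L_2$.
\end{prop}

\begin{proof}
Let $X$ be a standard Gaussian vector in $\bbR^n$, let $\|x\|:=\|x\|_\infty/\bbE\|X\|_\infty$, and let $f(x):=\max_ix_i/\bbE\|X\|_\infty$. Let $\mathcal{F}$ be generated by the values at $X$ of $D\leq n^{1/4}$ adaptively chosen functionals. It suffices to show that $\bbE\Var(f(X)\,|\,\mathcal{F})\geq c/\log^2n$ for large $n$.

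We may assume that the functionals are orthonormal. Let $P$ be the projection onto their span. Given $\mathcal{F}$, the vector $X$ is Gaussian with mean $PX$ and covariance $I-P$, and $\bbE|PX|^2=\tr P=D$. So the expected number of indices $i$ with $|(PX)_i|>n^{-1/4}$ or $P_{ii}>n^{-1/4}$ is at most $2n^{3/4}$.

Choose $a<a'$ with $n\bbP(X_1>a)=1/2$ and $n\bbP(X_1>a')=1/4$. Both are of order $\sqrt{\log n}$, and $a'-a\geq c/\sqrt{\log n}$. Let $J$ and $J'$ count the coordinates exceeding $a$ and $a'$. For every index other than those above, conditioning on $\mathcal{F}$ changes the probabilities of these two events by a factor $1+o(1)$. Hence $\bbE(J\,|\,\mathcal{F})\geq1/2-o(1)$ with probability $1-o(1)$. Since $\bbE J=1/2$, it follows that $\bbE(J\,|\,\mathcal{F})\to1/2$ in probability. Likewise $\bbE(J'\,|\,\mathcal{F})\to1/4$. Also $\bbE J'^2\leq5/16$, so $\bbE(J'^2\,|\,\mathcal{F})\leq1$ with probability at least $11/16$.

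By the inequalities of Markov and Cauchy--Schwarz, with probability at least $1/2$ we therefore have both
\[\bbP(\max_iX_i\leq a\,|\,\mathcal{F})\geq1/3\quad\text{and}\quad\bbP(\max_iX_i>a'\,|\,\mathcal{F})\geq1/20.\]
Since $\bbE\|X\|_\infty\leq C\sqrt{\log n}$, this gives the required bound.
\end{proof}

The second exponential in Theorem~\ref{thm:main} enters only in the passage from $E_1$ to $E_2$ and in the smoothing of the tree. Theorem~\ref{thm:compact} itself has a single exponential.

\begin{ques}
Does Theorem~\ref{thm:main} hold with $p\leq\exp((C/\eps)^C)$?
\end{ques}

For a product measure, Austin's approximant is a conditional expectation, and it inherits the Lipschitz constant of $f$. Our proof gives only a constant depending on $\eps$.

\begin{ques}
In Theorem~\ref{thm:main}, can $g$ be taken $1$-Lipschitz on $\ell_\infty^p$, with $p$ still depending only on $\eps$?
\end{ques}

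\end{document}
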